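\documentclass{article}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{A short proof of the one-point large deviations\\ of the directed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{Spivak} found the exponential rate at which the directed geodesic makes a large displacement at a given time, together with the limits of the geodesic and of the landscape conditioned on this event. We give a short proof of these three results. As in the original proof, the starting point is the large deviation principle of \cite{DDV}. The variational problem that it leads to is solved here by expanding a square, integrating by parts and applying H\"older's inequality.
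\end{abstract}

\section{Introduction}

Let $\gamma:[0,1]\to\mathbb R$ be the directed geodesic, that is, the almost surely unique geodesic from $(0,0)$ to $(0,1)$ in the directed landscape $\mathcal L$ of \cite{DOV}. The purpose of this paper is to simplify the proof of the following theorem of \cite{Spivak}.

\begin{thm}\label{rate}
Fix $t\in(0,1)$ and let $a=\min(t,1-t)$. Then, as $r\to\infty$,
\[
P(\gamma(t)\ge r)=\exp\left\{-r^3\,\frac{8+o(1)}{3a^2(3-\sqrt{8a})^2}\right\}.
\]
\end{thm}

The same argument gives Spivak's limit shape. For $0<a\le\frac12$, put
\[
c=\frac1{a(3-\sqrt{8a})},\qquad
F_a(t)=\begin{cases}
t/a, & 0\le t\le a,\\
t/a-2c(t-a), & a\le t\le 2a,\\
c\sqrt{8a}\,(\sqrt t-t), & 2a\le t\le 1,
\end{cases}
\]
and for $a>\frac12$ put $F_a(t)=F_{1-a}(1-t)$. The rate in Theorem \ref{rate} is $\frac83c^2$.

\begin{thm}\label{shape}
Fix $a\in(0,1)$. Conditionally on $\gamma(a)\ge r$, the path $\gamma/r$ converges to $F_a$ in probability, in the uniform norm, as $r\to\infty$.
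\end{thm}

A value for the rate was first conjectured by \cite{Liu}. It is correct at $t=\frac12$, as was shown by \cite{AB} through exponential last passage percolation, and independently by \cite{DDV}. The latter paper proves large deviation principles for $\mathcal L$ and $\gamma$, which turn the question into a variational problem, and proposes a different answer for $t\ne\frac12$. \cite{Spivak} solved the variational problem and found that neither conjecture holds in general.

Spivak's solution goes through fourteen lemmas. They produce a minimizer of a relaxed problem by concave majorants, rearrangement and compactness, establish its regularity, and solve its Euler--Lagrange equation. The remaining parameters are then optimized. We replace all of this by the single chain of inequalities \eqref{chain}, which gives both the minimum and the uniqueness of the minimizer. This chain is the new step. The minimizer and the relaxed problem are Spivak's, and for paths with two linear pieces the same relaxation appears in \cite{DDV}. Other borrowed ideas are credited where they are used.

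We now recall the large deviation principle. A \emph{metric} is a continuous real function $e$ on $\{(x,s,y,t)\in\mathbb R^4:s<t\}$ such that $e(p,q)+e(q,z)\le e(p,z)$ for time-ordered points $p,q,z\in\mathbb R^2$. The space $\mathcal E$ of metrics carries the metrizable topology of uniform convergence on bounded sets. The \emph{length} $|f|_e$ of a continuous path $f:[s,t]\to\mathbb R$ is the infimum of
\begin{equation}\label{sums}
\sum_{i=1}^k e(f(t_{i-1}),t_{i-1},f(t_i),t_i)
\end{equation}
over partitions $s=t_0<\dots<t_k=t$. The path is a \emph{geodesic} if all these sums equal $e(f(s),s,f(t),t)$. A restriction of a geodesic to a subinterval is again a geodesic. Unless we say otherwise, geodesics run from $(0,0)$ to $(0,1)$.

Let $H^1$ denote the absolutely continuous paths with square integrable derivative. For the Dirichlet metric $d(x,s,y,t)=-(y-x)^2/(t-s)$, the length $|f|_d$ is $-\int f'^2$ if $f\in H^1$, and $-\infty$ otherwise.

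By a \emph{planting} we mean a Borel function $R:\mathbb R^2\to[0,\infty)$ that vanishes off the graphs $\{(f(t),t)\}$ of countably many $H^1$ paths $f$ and satisfies $\int\sum_xR(x,t)^{3/2}\,dt<\infty$. (In \cite{DDV}, this is the temporal density of a planted network measure.) It defines a metric
\[
e_R(x,s,y,t)=\sup_f\int_s^t\big(R(f(\tau),\tau)-f'(\tau)^2\big)\,d\tau,
\]
where $f$ ranges over the $H^1$ paths from $(x,s)$ to $(y,t)$. Finally, let
\[
\mathcal L_\varepsilon(x,s,y,t)=\varepsilon\mathcal L(\varepsilon^{-1/2}x,s,\varepsilon^{-1/2}y,t).
\]
Beyond the existence of $\gamma$, the following is the only fact about $\mathcal L$ that we use.

\begin{thm}[{\citealp[Theorem 1.1 and Section 1.1]{DDV}}]\label{ldp}
There is a function $I:\mathcal E\to[0,\infty]$ with compact sublevel sets such that, for open $U$ and closed $K$,
\[
\begin{aligned}
\liminf_{\varepsilon\to0}\varepsilon^{3/2}\log P(\mathcal L_\varepsilon\in U)&\ge-\inf_UI,\\
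\limsup_{\varepsilon\to0}\varepsilon^{3/2}\log P(\mathcal L_\varepsilon\in K)&\le-\inf_KI.
\end{aligned}
\]
The metrics of finite rate $I$ are exactly the metrics $e_R$. For every planting $R$ and every $f\in H^1$,
\begin{equation}\label{formulas}
I(e_R)=\frac43\int\sum_xR(x,t)^{3/2}\,dt,\qquad
|f|_{e_R}=\int\big(R(f(t),t)-f'(t)^2\big)\,dt.
\end{equation}
\end{thm}

We note one consequence. The function $m(t)=\sup_xR(x,t)$ lies in $L^{3/2}$, and the definition of $e_R$ gives
\begin{equation}\label{sandwich}
d(x,s,y,t)\le e_R(x,s,y,t)\le d(x,s,y,t)+\int_s^tm.
\end{equation}
Summing over partitions, $|f|_{e_R}\le|f|_d+\int_s^tm$ for every path $f$ on $[s,t]$. So all geodesics of a finite rate metric belong to $H^1$.

Write $e(f,\rho)$ for the metric $e_R$ in which $R(f(t),t)=\rho(t)$ for $t\in[0,1]$, and $R=0$ elsewhere. Put $\rho_a(t)=c^2\min(1,2a/t)$ for $a\le\frac12$, and $\rho_a(t)=\rho_{1-a}(1-t)$ for $a>\frac12$. Our proof also yields the third theorem of \cite{Spivak}.

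\begin{thm}\label{metric}
Fix $a\in(0,1)$. Conditionally on $\gamma(a)\ge\varepsilon^{-1/2}$, the metric $\mathcal L_\varepsilon$ converges to $e(F_a,\rho_a)$ in probability in $\mathcal E$ as $\varepsilon\to0$.
\end{thm}

Until the last paragraph of the paper we assume that $a\le\frac12$, and we write
\[
F=F_a,\qquad \sigma(t)=\sqrt{\rho_a(t)}=c\min\big(1,\sqrt{2a/t}\,\big).
\]

\section{The relaxed problem}

For an $H^1$ path $f$ on $[0,1]$ and $0\le s<t\le1$, let
\[
V_f(s,t)=\int_s^tf'^2-\frac{(f(t)-f(s))^2}{t-s},\qquad V_f(s,s)=0.
\]
This is the Dirichlet length gained by taking the straight shortcut between times $s$ and $t$. We use two other expressions for it, which appear in \cite{DDV} and \cite{Spivak} respectively:
\begin{equation}\label{V}
V_f(s,t)=\min_{v\in\mathbb R}\int_s^t(f'-v)^2
=\int_s^t\Big(\frac{f(\tau)-f(s)}{\tau-s}-f'(\tau)\Big)^2d\tau.
\end{equation}
The first follows by expanding the square. For the second, differentiate $V_f(s,t)$ in $t$, and note that $0\le V_f(s,t)\le\int_s^tf'^2\to0$ as $t\downarrow s$. In particular, if $f(0)=0$, then
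\[
V_f(0,t)=\int_0^tu_f^2,\qquad\text{where}\quad u_f(t)=\frac{f(t)}t-f'(t)=-t\Big(\frac{f(t)}t\Big)'.
\]

The mass planted along a geodesic has to outweigh the gain from every shortcut. The relaxed problem retains only the shortcuts from the origin.

\begin{prob}\label{relaxed}
Minimize $\int_0^1\rho^{3/2}$ over nonnegative $\rho\in L^{3/2}[0,1]$ and $H^1$ paths $f$ on $[0,1]$ such that $f(0)=f(1)=0$, $f(a)\ge1$ and
\begin{equation}\label{constraint}
\int_0^tu_f^2\le\int_0^t\rho\qquad\text{for all }t\in[0,1].
\end{equation}
\end{prob}

\begin{pro}\label{key}
Every pair $(f,\rho)$ allowed in Problem \ref{relaxed} satisfies $\int_0^1\rho^{3/2}\ge2c^2$. If equality holds, then $f=F$, and $\rho=\sigma^2$ almost everywhere.
\end{pro}

\begin{proof}
The function $u_F$ equals $0$ on $(0,a)$, $2ac/t$ on $(a,2a)$, and $\sigma$ on $(2a,1)$. Thus $\sigma u_F$ vanishes before time $a$ and equals $2ac^2/t$ afterwards. Hence
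\[
\int_0^1\sigma u_Fu_f=-2ac^2\int_a^1\Big(\frac{f(t)}t\Big)'dt=2c^2f(a)\ge2c^2.
\]
The same computation with $f=F$ gives $\int_0^1\sigma u_F^2=2c^2$. Also
\begin{equation}\label{cube}
\int_0^1\sigma^3=2ac^3+c^3\int_{2a}^1\Big(\frac{2a}t\Big)^{3/2}dt=2ac^3(3-\sqrt{8a})=2c^2.
\end{equation}
It follows that
\begin{equation}\label{chain}
2c^2+\int_0^1\sigma(u_f-u_F)^2\le\int_0^1\sigma u_f^2\le\int_0^1\sigma\rho\le(2c^2)^{1/3}\Big(\int_0^1\rho^{3/2}\Big)^{2/3}.
\end{equation}
Indeed, the first inequality comes from expanding the square, and the last is H\"older's inequality. The middle one is an integration by parts, known as Hardy's lemma: the function $g(t)=\int_0^t(\rho-u_f^2)$ is nonnegative and $\sigma$ is positive, Lipschitz and nonincreasing, so
\[
\int_0^1\sigma g'=\sigma(1)g(1)-\int_0^1\sigma'g\ge0.
\]

The two ends of \eqref{chain} give $\int_0^1\rho^{3/2}\ge2c^2$. Suppose that equality holds. Then $u_f=u_F$ almost everywhere, so $(f(t)-F(t))/t$ is constant on $(0,1]$. It vanishes at $t=1$, so $f=F$. Equality in H\"older's inequality makes $\rho^{3/2}$ a multiple of $\sigma^3$, and by \eqref{cube} the multiple is $1$.
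\end{proof}

\section{The main problem}

We next check that the density $\sigma^2$ along $F$ also pays for the shortcuts that Problem \ref{relaxed} ignores. The use of concavity below is taken from the third case of Lemma 3.1 in \cite{Spivak}.

\begin{lem}\label{shortcuts}
For all $0\le s<t\le1$ we have $V_F(s,t)\le\int_s^t\sigma^2$.
\end{lem}

\begin{proof}
On $[0,2a]$ the path $F$ has two slopes, which differ by $2c$, and $\sigma=c$. If $t\le2a$, take $v$ in \eqref{V} to be the midpoint of these slopes.

Now let $t>2a$ and $b=\max(s,2a)$. The path $F$ is concave, because $F'(\tau)/c+\sqrt{8a}$ equals $3$, $1$ and $\sqrt{2a/\tau}$ on its three pieces. So for $\tau>b$,
\[
0\le\frac{F(\tau)-F(s)}{\tau-s}-F'(\tau)\le\frac{F(\tau)}\tau-F'(\tau)=\sigma(\tau).
\]
By \eqref{V} and the first case, $V_F(s,t)\le V_F(s,b)+\int_b^t\sigma^2\le\int_s^t\sigma^2$.
\end{proof}

For $\lambda\ge1$, let $e_\lambda=e(\lambda F,\lambda^4\sigma^2)$. By \eqref{formulas} and \eqref{cube},
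\[
I(e_\lambda)=\tfrac83c^2\lambda^6.
\]
The metric $e_*=e(F,\sigma^2)$, corresponding to $\lambda=1$, is the limit in Theorem \ref{metric}. The metrics with $\lambda>1$ are a variant of the perturbation used by \cite{Spivak}.

\begin{pro}\label{main}
\textup{(i)} If a metric $e$ has a geodesic $f$ with $f(a)\ge1$, then $I(e)\ge\frac83c^2$, and equality forces $(e,f)=(e_*,F)$.

\textup{(ii)} For $\lambda>1$, the metric $e_\lambda$ has no geodesic other than $\lambda F$.
\end{pro}

\begin{proof}
(i) We may assume that $e=e_R$ has finite rate, so that $f\in H^1$. Let $\rho(t)=R(f(t),t)$. Since $f$ restricted to $[0,t]$ is a geodesic, \eqref{formulas} and \eqref{sandwich} give
\[
\int_0^t(\rho-f'^2)=e(0,0,f(t),t)\ge-\frac{f(t)^2}t,\qquad 0<t\le1.
\]
This says that $V_f(0,t)\le\int_0^t\rho$, which is \eqref{constraint}. By Proposition \ref{key},
\[
I(e)\ge\frac43\int_0^1\rho^{3/2}\ge\frac83c^2.
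\]
Equality in the first step means that, outside a null set of times, $R$ vanishes off the graph of $f$. Equality in the second gives $f=F$ and $\rho=\sigma^2$ almost everywhere. Together these imply $e=e_*$.

(ii) Let $G=\lambda F$, and let $f\ne G$ be an $H^1$ path from $(0,0)$ to $(0,1)$. Almost everywhere on $\{f=G\}$ we have $f'=G'$, so this set contributes equally to the lengths of $f$ and $G$. On each component $(s,t)$ of $\{f\ne G\}$, the path $f$ collects no planted mass, and $\int_s^tf'^2\ge(G(t)-G(s))^2/(t-s)$. Summing over these components and using Lemma \ref{shortcuts},
\[
|G|_{e_\lambda}-|f|_{e_\lambda}\ge\sum_{(s,t)}\Big(\lambda^4\int_s^t\sigma^2-\lambda^2V_F(s,t)\Big)>0.
\]
Hence $f$ is not a geodesic.
\end{proof}

\section{Proofs of the main theorems}

What remains is the usual contraction argument, of the kind by which \cite{DDV} pass from metrics to geodesics. We include the continuity statement that it needs.

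\begin{lem}\label{limit}
Suppose that $e^{(n)}\to e$ in $\mathcal E$, that $I(e)<\infty$, and that $f_n$ is a geodesic of $e^{(n)}$. Then a subsequence of $(f_n)$ converges uniformly to a geodesic of $e$.
\end{lem}

\begin{proof}
Let $M=\int_0^1m$, with $m$ as in \eqref{sandwich}, and let $N=M+2$. For large $n$, we have $|e^{(n)}-e|\le\frac14$ on pairs of points of $[-N,N]\times[0,1]$. Suppose that $s<t$ and $|f_n(s)|,|f_n(t)|\le N$. Cut $f_n$ at the times $s$ and $t$ into at most three pieces. By \eqref{sandwich},
\[
-\frac14\le e^{(n)}(0,0,0,1)\le\frac34+M-\frac{(f_n(t)-f_n(s))^2}{t-s},
\]
so $(f_n(t)-f_n(s))^2\le(M+1)(t-s)$. Taking $s=0$ shows that $|f_n|$ never equals $N$. By continuity $|f_n|<N$, and so the bound holds for all $s<t$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(f_n)$ converges uniformly to a path $f$. For each fixed partition, the sum \eqref{sums} for $e^{(n)}$ and $f_n$ equals $e^{(n)}(0,0,0,1)$. This identity passes to the limit, so $f$ is a geodesic of $e$.
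\end{proof}

\begin{proof}[Proof of Theorems \ref{rate}, \ref{shape} and \ref{metric}]
Let $\varepsilon=r^{-2}$, so that $\varepsilon^{-3/2}=r^3$ and $\gamma/r$ is a geodesic of $\mathcal L_\varepsilon$.

Fix $\lambda>1$. By Proposition \ref{main}(ii) and Lemma \ref{limit}, $e_\lambda$ is not a limit of metrics having a geodesic $f$ with $f(a)\le1$. So $e_\lambda$ has an open neighborhood $U$ such that $\mathcal L_\varepsilon\in U$ implies $\gamma(a)>r$. Applying Theorem \ref{ldp} to $U$ and letting $\lambda\downarrow1$, we obtain
\begin{equation}\label{lower}
\liminf_{r\to\infty}r^{-3}\log P(\gamma(a)\ge r)\ge-\tfrac83c^2.
\end{equation}

Next, let $A\subset\mathcal E\times C[0,1]$ be closed. Let $S$ be the set of metrics $e$ having a geodesic $f$ with $f(a)\ge1$ and $(e,f)\in A$, and let $\beta=\inf_{\overline S}I$. Theorem \ref{ldp} gives
\begin{equation}\label{upper}
\limsup_{r\to\infty}r^{-3}\log P\big(\gamma(a)\ge r,\ (\mathcal L_\varepsilon,\gamma/r)\in A\big)\le-\beta.
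\end{equation}
If $\beta$ is finite, it is attained at some metric in $\overline S$, because $I$ has compact sublevel sets. By Lemma \ref{limit}, that metric belongs to $S$. Proposition \ref{main}(i) therefore shows that $\beta\ge\frac83c^2$, with strict inequality if $(e_*,F)\notin A$.

Taking $A$ to be the whole space, \eqref{lower} and \eqref{upper} prove Theorem \ref{rate} for $t=a$. Now take $A$ to be the complement of an open neighborhood of $(e_*,F)$. The same two bounds give
\[
P\big((\mathcal L_\varepsilon,\gamma/r)\in A\ \big|\ \gamma(a)\ge r\big)\to0,
\]
which proves Theorems \ref{shape} and \ref{metric} for $a\le\frac12$.

Finally, consider the time reversal $\check e(x,s,y,t)=e(y,1-t,x,1-s)$. It is a homeomorphism of $\mathcal E$, and it preserves $I$, since it replaces a planting $R(x,t)$ by $R(x,1-t)$. Hence Theorem \ref{ldp} also holds for $\check{\mathcal L}$, whose geodesic is $t\mapsto\gamma(1-t)$. The argument above, applied to $\check{\mathcal L}$, proves all three theorems at times greater than $\frac12$.
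\end{proof}

\end{document}
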